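\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{ithm}[subsection]{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{para}[equation]{\bf}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Af}{{\mathbb A}_f}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\gS}{{\mathfrak S}}
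\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\eK}{{\mathsf K}}
\newcommand{\eG}{{\mathsf G}}
\newcommand{\Ver}{{\mathsf V}}
\newcommand{\hW}{\widehat W}
\newcommand{\Mloc}{{\rm M}^{\rm loc}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\End}{{\rm End}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\ad}{{\rm ad}}
\newcommand{\der}{{\rm der}}
\newcommand{\ur}{{\rm ur}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\cris}{{\rm cris}}
\newcommand{\lps}{[\![}
\newcommand{\rps}{]\!]}
\newcommand{\llps}{(\!(}
\newcommand{\lrps}{)\!)}

\begin{document}

\title[Parahoric integral models]{Parahoric integral models of Shimura varieties without very good embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kisin and Pappas that, at an odd prime where the group is tamely ramified, a Shimura variety of abelian type with parahoric level has an integral model with the singularities of its local model. The known proof, completed by Kisin, Pappas and Zhou, requires the construction of ``very good'' Hodge embeddings. We replace this by a successive approximation argument which involves only the directions tangent to an orbit in the local model.
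\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of Kisin and Pappas \cite{KP}, which compares integral models of Shimura varieties with the local models of Pappas and Zhu \cite{PZ}.

Let $p>2$, and let $(G,X)$ be a Shimura datum of abelian type such that $G$ splits over a tamely ramified extension of $\Q_p$. Let $E$ be the completion of the reflex field at a prime above $p$. A point $x$ of the building of $G_{\Q_p}$ determines a parahoric subgroup $\eK_p^\circ\subset G(\Q_p)$, a parahoric model $\cG^{\ad\circ}$ of $G^\ad$, and a local model $\Mloc_{G,X}$ over $\cO_E$. We write $\MM$ for the normalization of $\Mloc_{G,X}$. If $p\nmid|\pi_1(G^\der)|$, then $\MM=\Mloc_{G,X}$ by \cite{PZ}. In all cases we will see that $\cG^{\ad\circ}$ acts on $\MM$, and that $\MM$ is the base change to $\cO_E$ of the local model of a Hodge type datum with the same adjoint datum.

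\begin{ithm}\label{thmA}
For sufficiently small $\eK^p\subset G(\Af^p)$, the varieties $\Sh_{\eK_p^\circ\eK^p}(G,X)_E$ have normal, flat, quasi-projective models $\sS_{\eK_p^\circ\eK^p}$ over $\cO_E$. These form a projective system with finite \'etale transition maps, to which the action of $G(\Af^p)$ extends. Moreover:
\begin{enumerate}
\item The limit $\sS_{\eK_p^\circ}$ satisfies $\sS_{\eK_p^\circ}(R)=\sS_{\eK_p^\circ}(R[1/p])$ for every discrete valuation ring $R\supset\cO_E$ of mixed characteristic $(0,p)$.
\item For each closed point $z$ of the special fibre of $\sS=\sS_{\eK_p^\circ\eK^p}$, there is a closed point $w$ of $\MM$ with $\cO^{\rm sh}_{\sS,z}\cong\cO^{\rm sh}_{\MM,w}$.
\end{enumerate}
\end{ithm}

\begin{ithm}\label{thmB}
Assume one of the following.
\begin{enumerate}
\item[(a)] $(G^\ad,X^\ad)$ has no factor of type $D^{\mathbb H}$.
\item[(b)] $\cG^{\ad\circ}$ is the full stabilizer group scheme of some point of $\cB(G^\ad,\Q_p)$.
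\item[(c)] $G_{\Q_p}$ is unramified and $\eK_p^\circ$ lies in a hyperspecial subgroup.
\end{enumerate}
Then there is a $G(\Af^p)$-equivariant diagram
$$\sS_{\eK_p^\circ}\xleftarrow{\ \pi\ }\widetilde\sS^{\ad}_{\eK_p^\circ}\xrightarrow{\ q\ }\MM,$$
with trivial action on $\MM$, in which $\pi$ is a $\cG^{\ad\circ}$-torsor and $q$ is $\cG^{\ad\circ}$-equivariant. The diagram descends to each sufficiently small level $\eK^p$, and there $q$ is smooth of relative dimension $\dim G^\ad$. For a finite extension $\kappa$ of the residue field of $E$ and $z\in\sS(\kappa)$, there is $w\in\MM(\kappa)$ such that the henselizations at $z$ and $w$ are isomorphic.
\end{ithm}

These are the assertions of \cite[Theorem 4.6.23]{KP}, and they contain Proposition 0.1 and Theorems 0.2 and 0.4 of that paper. The results of \cite{KP} on nearby cycles and on Kottwitz's conjecture are consequences of these statements and of \cite{PZ}. We do not repeat that deduction.

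Diagrams of this kind were constructed for PEL data by Rapoport and Zink \cite{RZ}, after work of de Jong and of Deligne and Pappas. The hyperspecial case of Theorem \ref{thmA} is due to Kisin \cite{Ki1}. In the parahoric Hodge type case, the method of \cite{KP} is to exhibit a completed local ring $A$ of $\MM$ as a quotient of the deformation ring $R$ of a $p$-divisible group. Hoff \cite{Ho} noticed that this needs a further hypothesis: the tensors defining the group must be horizontal in every tangent direction of the singular scheme $\MM$. Kisin, Pappas and Zhou \cite{KPZ} call a Hodge embedding with this property \emph{very good}. They complete the proof, and extend it to wildly ramified groups, by constructing enough such embeddings. This requires a combinatorial study of the tangent spaces of affine Schubert varieties, separate arguments for type $D^{\mathbb H}$ and for division algebras of index divisible by $p$, and Hodge type covers adapted to these cases. As far as we know, theirs is the only complete proof.

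Our observation is that horizontality is needed only along the orbits of the parahoric group. Orbits are smooth, and there horizontality is easy. We do not try to show that $R\to A$ is surjective. Instead we show that every deformation with tensors can be put in a normal form by a unique change of basis (Proposition \ref{normalform}). A change of basis moves the Hodge filtration within its orbit, so no other tangent direction appears. It follows that $A$ is the normalization of the image of $R$, and this suffices because the integral model is itself defined as a normalization. The argument does not depend on the type of $G$. It does not decide the conjecture of \cite{KPZ} that all good embeddings are very good.

We now describe the contents, and what is taken from earlier work. In \S 1 we write the group scheme as the fixed points of a tame action on a Weil restriction, and use this to choose a lattice, following \cite[\S 2]{KPZ}. The same presentation proves the triviality of torsors on the punctured spectrum of $W\lps u\rps$. For parahoric groups that result is in \cite[\S 1.4]{KP} and \cite{An}, and the idea of proving it by tame descent is due to Pappas and Rapoport \cite{PR2}. In \S 2 we map the local model to a Grassmannian. We need this map only to be finite, which is checked on points.

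The main argument is in \S 3. The display over $A$ is built as in \cite[\S 3.2]{KP}, and Lemma \ref{orbit} is a version of the horizontality along smooth curves in \cite[\S 5]{KPZ}. Successive approximation is the standard way to lift displays when the group is reductive \cite{Zi,BP,La2}. What is new is its use over the singular ring $A$ with no hypothesis on the embedding, and the deduction of Theorem \ref{local}.

In \S 4 we treat the Hodge type case along the lines of \cite{Ki1}, and then pass to abelian type. A variant of a construction of Deligne \cite[2.3.10]{De} gives a Hodge type cover for which rational points of the adjoint group act by ordinary isogenies. This removes the twisting of abelian varieties by torsors used in \cite[\S\S 4.4--4.5]{KP}.

No result of \cite{KP} or \cite{KPZ} is used. The main external inputs are Bruhat--Tits theory, \cite{PZ}, the classification of $p$-divisible groups by displays and by Breuil--Kisin modules, and the theory of Shimura varieties and Hodge cycles in characteristic $0$.

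\section{Parahoric group schemes and lattices}

\subsection{Tame descent}

\begin{para}\label{setup}
Throughout, $p>2$, $k=\bar{\mathbb F}_p$, $W=W(k)$ and $K_0=W[1/p]$. We write $\varphi$ for Frobenius and $I_p$ for the inertia group of $\Q_p$. In \S\S 1--3, $G$ is a connected reductive group over $\Q_p$ which splits over a tame extension. We assume $G$ is \emph{classical}, meaning that its simple factors are of types $A$, $B$, $C$, $D$ and are not trialitarian.

Fix $x\in\cB(G^\ad,\Q_p)$, and let $\mathbf f$ be the facet of $\cB(G^\ad,K_0)$ containing $x$. Let $\cG$ be the smooth affine $\Z_p$-model of $G$ such that $\cG(W)$ is the pointwise stabilizer of the preimage of $\mathbf f$ in the extended building. Its neutral component $\cG^\circ$ is the parahoric group scheme of $x$. If $\kappa_G:G(K_0)\to\pi_1(G)_{I_p}$ is the Kottwitz homomorphism, then by \cite{HR}
\begin{equation}\label{kott}
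\cG^\circ(W)=\{g\in G(K_0):\ gx=x,\ \kappa_G(g)=0\}.
\end{equation}
The same holds for groups over $k\llps u\lrps$. In particular $\cG=\cG^\circ$ if $\pi_1(G)_{I_p}$ is torsion free.
\end{para}

\begin{lemma}\label{fixed}
Let $\eG$ be the split form of $G$ over $W$. There are an integer $e$ prime to $p$ and, with $F=K_0(p^{1/e})$, an action of $I=\Gal(F/K_0)$ on $\eG$ such that
$$\cG_W\cong(\Res_{\cO_F/W}\eG)^I.$$
\end{lemma}

\begin{proof}
The group $G_{K_0}$ is quasi-split. Choose a pinning whose apartment contains $\mathbf f$. For suitable $e$ we get $G_{K_0}=(\Res_{F/K_0}\eG)^I$, where $I=\mu_e$ acts on $\eG$ by pinned automorphisms. The apartment becomes $X_*(\mathsf T)^I_\R$, where $\mathsf T$ is the maximal torus of $\eG^\ad$, and the origin corresponds to $\eG(\cO_F)$.

Each wall is defined by equating a relative root to an element of $\Z[1/2e]$. The relative root system is classical, so a maximal linearly independent set of roots spans a subgroup of $2$-power index in the root lattice. Hence all vertices have coordinates in $\Z_{(p)}$, and points with such coordinates are dense in $\mathbf f$. Choose one, $x'$, which is fixed by no nontrivial affine automorphism of $\mathbf f$. After enlarging $e$, the point $x'$ is the translate of the origin by $\eta(p^{1/e})$ for some $\eta\in X_*(\mathsf T)^I$. Then
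$$\cG(W)=G(K_0)\cap{\rm Ad}(\eta(p^{1/e}))\,\eG(\cO_F).$$
Conjugating by $\eta(p^{1/e})^{-1}$ replaces the action of $\zeta\in I$ on $\eG$ by its composite with ${\rm Ad}(\eta(\zeta))$. For this new action, $(\Res_{\cO_F/W}\eG)^I$ has the same generic fibre and the same $W$-points as $\cG_W$. Fixed points of a group of order prime to $p$ on a smooth scheme are smooth \cite[3.4]{Ed}, so the two group schemes agree by \cite[1.7.6]{BT}.
\end{proof}

For finitely many groups with the same adjoint group we use the same pinning, $e$ and $\eta$. The presentation is then compatible with homomorphisms over the adjoint group. In particular, if such a homomorphism $G\to G'$ is a closed immersion, so is $\cG\to\cG'$.

\begin{para}\label{lattice}
Let $V$ be a faithful representation of $G$. The representation $V_F$ of $\eG_F$ has a $\eG$-stable $W$-structure $\Lambda_0$. Since $p>2$, a homomorphism from a reductive $W$-group to $\GL_n$ is a closed immersion if its generic fibre is \cite[Cor.~1.3]{PY}. Regard $\Lambda_1=\Lambda_0\otimes_W\cO_F$ as a $W$-lattice in $V_F\cong V_{K_0}^e$. We obtain closed immersions
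$$\cG_W\subset\Res_{\cO_F/W}\eG\subset\GL_W(\Lambda_1).$$
For some $r$, the lattice $\Lambda_1$ comes from a lattice $\Lambda$ in $V^e\otimes\Q_{p^r}$. Regard $\Lambda$ as a $\Z_p$-lattice in $V^{er}$, so that $\Lambda_W=\bigoplus_{i<r}\varphi^{i*}\Lambda_1$. Then $\cG$ acts on $\Lambda$, and $\cG\to\GL(\Lambda)$ is a closed immersion. We replace $V$ by $V^{er}$.
\end{para}

\subsection{Torsors on the punctured disc}

\begin{para}\label{Y}
Let $\cG\subset\GL(\Lambda)$ be any closed immersion, and $V=\Lambda[1/p]$. Put $Y=\GL(\Lambda)/\cG$, with base point $o$. By \cite[1.3.2]{Ki1}, $\cG$ is the stabilizer of finitely many tensors. So $Y$ has a monomorphism to an affine space, and it is a quasi-affine scheme by Zariski's main theorem.

As $G$ is reductive, $Y_{\Q_p}$ is affine, and hence is a closed orbit in a representation of $\GL(V)$. We may therefore fix an element $s$ of a finite sum $V^\otimes$ of spaces $V^{\otimes a}\otimes V^{\vee\otimes b}$, such that $g\mapsto gs$ is a closed immersion $Y_{\Q_p}\to V^\otimes$. When $G$ and $V$ are defined over $\Q$, we take $s$ rational.

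Let $\gS=W\lps u\rps$, and let $D^\times$ be the complement of the closed point in $\Spec\gS$.
\end{para}

\begin{prop}\label{purity}
Every point of $Y(D^\times)$ has the form $g\cdot o$ with $g\in\GL(\Lambda)(\gS)$.
\end{prop}

\begin{proof}
Since $\Gamma(D^\times,\cO)=\gS$, it suffices to show that any $\cG$-torsor $P$ on $D^\times$ is trivial. Let $\cR=\Res_{\cO_F/W}\eG$ and $Q=P\times^{\cG}\cR$. Then $I$ acts on $Q$, and $Q^I=P$.

The torsor $Q$ is the Weil restriction of a $\eG$-torsor on the punctured spectrum of $\cO_F\lps u\rps$. A torsor under a reductive group extends across the closed point of a regular local scheme of dimension $2$ \cite[6.13]{CS}, and $\cO_F\lps u\rps$ is strictly henselian. So $Q$ is trivial, and the action of $I$ is given by a cocycle $c:I\to\cR(D^\times)=\cR(\gS)$.

The kernel of $\cR(\gS)\to\cR(W)$ is complete for the $u$-adic filtration, and the graded pieces are $W$-modules. As $p\nmid|I|$, the cocycle $c$ is cohomologous to its reduction $c_0:I\to\cR(W)$. Thus $P\cong P_0\times_WD^\times$, where $P_0$ is the smooth $W$-scheme of fixed points of the action on $\cR$ twisted by $c_0$. Since $D^\times$ has a point of characteristic $p$, the special fibre of $P_0$ is not empty. Hence $P_0(W)\ne\emptyset$.
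\end{proof}

\section{Local models}

\subsection{Local models as normalized orbit closures}

\begin{para}\label{PZdef}
Let $\{\mu\}$ be a conjugacy class of minuscule cocharacters of $G$, defined over a finite extension $E/\Q_p$. Pappas and Zhu \cite[Thm.~4.1]{PZ} construct a smooth affine group scheme over $\Z_p[u]$ which specializes to $\cG^\circ$ at $u=p$. Its affine Grassmannian along $u=p$ is ind-projective over $\Z_p$, with generic fibre the affine Grassmannian of $G$. The local model $\Mloc_G$ is the closure over $\cO_E$ of the Schubert variety $X_\mu$ of $\mu(u-p)$, which is a form of $G/P_{\mu^{-1}}$. Let $\MM_G$ be its normalization.

If $p\nmid|\pi_1(G^\der)|$, the geometric special fibre of $\Mloc_G$ is reduced \cite[Thm.~9.1]{PZ}. In that case $\MM_G=\Mloc_G$ for every choice of $E$.

Let $\underline\cG^\circ$ be the base change of the Pappas--Zhu group to $W[u]$. Put $v^e=u$. Over $W[u^{\pm1}]$ this group is $\underline G=(\Res_{W[v^{\pm1}]/W[u^{\pm1}]}\eG)^I$, for the pinned action. Over $K_0\lps u\rps$ and $k\lps u\rps$ it is the parahoric group scheme of the facet $\mathbf f\subset X_*(\mathsf T)_\R^I$. The choices made in \cite{PZ} concern only $G^\ad$. We fix them once, and use the resulting pinning in Lemma \ref{fixed}.

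Let $\underline\cG=(\Res_{W[v]/W[u]}\eG)^I$, for the action of Lemma \ref{fixed}. Conjugation by $\eta(v)$ identifies it with $\underline G$ over $W[u^{\pm1}]$. For $\kappa=K_0$ or $k$, the group $\underline\cG(\kappa\lps u\rps)$ is the stabilizer of a point above $x'$ in the extended building, so it contains $\underline\cG^\circ(\kappa\lps u\rps)$ with finite index. On a smooth $W[u]$-scheme, a function defined for $u\neq0$ is regular if it is regular over $K_0\lps u\rps$. We therefore get homomorphisms $\underline\cG^\circ\to\underline\cG$ and $\underline\cG^\circ\to\underline\cG^{\ad\circ}$.
\end{para}

\begin{prop}\label{locmod}
\begin{enumerate}
\item The identity of $X_\mu$ extends to an isomorphism $\MM_G\cong\MM_{G^\ad}$. In particular $\cG^{\ad\circ}$ acts on $\MM_G$.
\item Let $\Lambda\subset V$ be as in \ref{lattice}, and suppose $\mu$ has weights $-1,0$ on $V$. Embed $X_\mu$ in the Grassmannian $\Gr(V)_E$ by sending $\mu$ to its weight $-1$ subspace. Then $\MM_G$ is the normalization of the closure of $X_\mu$ in $\Gr(\Lambda)_{\cO_E}$.
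\end{enumerate}
\end{prop}

\begin{proof}
In each case it is enough to extend the map on $X_\mu$ to a morphism on $\Mloc_G$ which has finite fibres on $k$-points, because such a morphism is finite. By descent we may do this after applying $\otimes_{\Z_p}W$. The $k$-points of $\Mloc_G$ lie in $\underline G(k\llps u\lrps)/\underline\cG^\circ(k\lps u\rps)$.

For (1), use the map of affine Grassmannians induced by $\underline\cG^\circ\to\underline\cG^{\ad\circ}$. By (\ref{kott}), two $k$-points with the same image and the same Kottwitz invariant are equal. The Kottwitz invariant is locally constant \cite[Thm.~0.1]{PR1}, so it takes finitely many values on $\Mloc_G(k)$.

For (2), the group $\underline\cG$ is closed in $\GL_{W[u]}(\Lambda_0\otimes_WW[v])$. Since $\underline\cG^\circ$ is defined over $\Z_p[u]$, it also acts on the Galois conjugates of this module. The sum $\underline\Lambda$ of the first $r$ conjugates specializes to $\Lambda_W$ at $u=p$. We get a map from $\Mloc_G$ to the affine Grassmannian of $\GL(\underline\Lambda)$. The lattices between $\underline\Lambda$ and $(u-p)^{-1}\underline\Lambda$ form a closed subscheme of the latter, namely $\Gr(\Lambda)$. This subscheme receives $X_\mu$ by the given embedding, so by flatness it receives $\Mloc_G$. On $k$-points the map is $g\mapsto g\cdot(\underline\Lambda\otimes k\lps u\rps)$. The stabilizer of this lattice lies in $\underline\cG(k\lps u\rps)$, so the fibres are finite.
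\end{proof}

\section{Deformations of $p$-divisible groups}

In this section $\cG\subset\GL(\Lambda)$ is any closed immersion such that $\mu$ has weights $-1,0$ on $V$. Let $\cO$ be the completed ring of integers of $E^\ur$. Let $M$ be the normalization of the closure of $X_\mu$ in $\Gr(\Lambda)_\cO$. The smooth group $\cG$ acts on $M$.

The letter $B$ denotes a complete noetherian local $\cO$-algebra with residue field $k$, and $K$ denotes a finite extension of $\cO[1/p]$. Recall that if $B$ is reduced and $\cO$-flat, the kernels of the $\cO$-algebra maps $B\to\cO_K$, for varying $K$, have zero intersection.

\subsection{Displays}

\begin{para}\label{witt}
Zink's ring is $\hW(B)=W\oplus\hW(\gm_B)\subset W(B)$, where $\hW(\gm_B)$ consists of the Witt vectors whose entries lie in $\gm_B$ and tend to $0$. It is a local ring, and is the limit of the rings $\hW(B/\gm_B^n)$, which are nilpotent thickenings of $W$. It is stable under $\varphi$ and under the Verschiebung $\Ver$, and $I_B=\Ver\hW(B)$ is the kernel of $\hW(B)\to B$. We write $w_n$ for the ghost components.

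Suppose $J\subset\gm_B$ is an ideal with $\gm_BJ=0$. Then $[a+j]=[a]+[j]$ for $a\in\gm_B$ and $j\in J$, and the map $j\mapsto[j]$ is $W$-linear. From $a\Ver(b)=\Ver(\varphi(a)b)$ and $\varphi\Ver=p$ we get
\begin{equation}\label{small}
\hW(J)=\bigoplus\nolimits_{i\ge0}\Ver^i[J],\qquad\hW(\gm_B)\hW(J)=0,\qquad\varphi(\hW(J))=0.
\end{equation}
The first formula is a grading by $W$-submodules.

Call $B$ \emph{admissible} if it is $\cO$-flat, or reduced of characteristic $p$. Then $\hW(B)$ has no $p$-torsion. A Dieudonn\'e display over such a $B$ consists of a finite free $\hW(B)$-module $N$, a direct summand $\Fil\subset N/I_BN$, and a $\varphi$-linear endomorphism $\varphi_N$. One requires that for some, equivalently every, decomposition $N=N_1\oplus N_0$ with $N_1$ lifting $\Fil$, the map $p^{-1}\varphi_N|_{N_1}\oplus\varphi_N|_{N_0}$ induces an isomorphism $\varphi^*N\to N$.

Let $\DD(\sG)$ be the contravariant Dieudonn\'e crystal of a $p$-divisible group $\sG$ over $B$. By \cite{Zi,La1}, the functor $\sG\mapsto\DD(\sG)(\hW(B))$, with $\Fil$ the Hodge filtration, is an anti-equivalence onto Dieudonn\'e displays, and it commutes with base change.
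\end{para}

\begin{lemma}\label{pointwise}
Let $B$ be normal and $\cO$-flat, and $f\in\hW(B)[1/p]$. If $\xi(f)\in\hW(\cO_K)$ for all $K$ and all $\xi:B\to\cO_K$, then $f\in\hW(B)$.
\end{lemma}

\begin{proof}
View $f$ in $W(B[1/p])$. Its entries $f_i$ take integral values at every $\xi$, so they lie in $B$ by \cite[7.3.6]{dJ}. Subtracting an element of $W$, we may assume $f_i\in\gm_B$. Then $\xi(f_i)\to0$ for every $\xi$. The ideals $\xi^{-1}(p^n\cO_K)$ have zero intersection, so by Chevalley's lemma each power of $\gm_B$ contains a finite intersection of them. Hence $f_i\to0$.
\end{proof}

\subsection{A display over the local model}

\begin{para}\label{framed}
Let $\sG_0$ be a $p$-divisible group over $k$, with an identification $\DD(\sG_0)(W)=\Lambda_W$. Assume that its Frobenius is $b_0\varphi$ with $b_0\in G(K_0)$, and that its Hodge filtration is the image of a point $y\in M(k)$. Let $A$ be the completed local ring of $M$ at $y$. It is a normal domain. A map $z:A\to B$ gives a direct summand $\Fil_z\subset\Lambda_B$.

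A \emph{framed deformation} over an admissible $B$ is a pair $(z,b)$, where $z:A\to B$, and $b\in G(\hW(B)[1/p])$ is a lift of $b_0$ such that $(\Lambda\otimes\hW(B),\Fil_z,b\varphi)$ is a Dieudonn\'e display. It defines a deformation of $\sG_0$. The group
$$\cK(B)=\ker\big(\cG(\hW(B))\to\cG(W)\big)$$
acts on framed deformations by $h\cdot(z,b)=(hz,hb\varphi(h)^{-1})$, and this does not change the deformation of $\sG_0$. Here $h$ acts on $z$ through $\cG(B)$.
\end{para}

\begin{para}\label{coords}
We put this in coordinates. Write $\Lambda_W=L\oplus T$, where $L$ lifts $\Fil_y$. Let $\lambda$ be the cocharacter of $\GL(\Lambda_W)$ with weight $1$ on $L$ and $0$ on $T$, and set $\delta=\varphi(\lambda(p))$. Let $\gn={\rm Hom}(L,T)$, and write $g_-$ for the $\gn$-component of an endomorphism $g$. For any $B$, and $g\in\End(\Lambda)\otimes\hW(B)$ with $g_-\in\gn\otimes I_B$, put
$$\Phi(g)=\varphi\big(\lambda(p)(g-g_-)\lambda(p)^{-1}\big)+\Ver^{-1}(g_-).$$
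The conjugation multiplies the ${\rm Hom}(T,L)$-component by $p$ and fixes the diagonal components. The maps $\varphi$ and $\Ver^{-1}$ are applied to matrix entries in a basis of $\Lambda$. Thus $\Phi$ is additive and commutes with base change. If $B$ is admissible, then $\Phi(g)=\delta\varphi(g)\delta^{-1}$, and $\Phi(g)$ is invertible when $g$ is.

For $z:A\to B$, the summand $\Fil_z$ is the graph of some $\theta_z\in\gn\otimes\gm_B$. Put $g_z=1+[\theta_z]$, taking Teichm\"uller lifts in a fixed basis of $\gn$. For admissible $B$ set
$$t(z)=\delta\varphi(g_z)^{-1}\cdot o\in Y(\hW(B)[1/p]).$$
Use the decomposition $g_zL\oplus g_zT$ in \ref{witt}. We find that $(z,b)$ is a framed deformation exactly when
\begin{equation}\label{bU}
b=U\delta\varphi(g_z)^{-1},\qquad U\in\GL(\Lambda)(\hW(B)),\qquad U\cdot t(z)=o,
\end{equation}
and $U$ lifts $U_0=b_0\delta^{-1}$. We write $t=t({\rm id}_A)$.
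\end{para}

\begin{lemma}\label{integral}
The point $t$ lies in $Y(\hW(A))$.
\end{lemma}

\begin{proof}
First consider $z:A\to\cO_K$. Let $d\in\gS$ be the Eisenstein polynomial of a uniformizer $\pi$ of $K$. Map $\gS$ to $\hW(\cO_K)$ by $u\mapsto[\pi]$. Lift $\theta_z$ to $\tilde\theta\in\gn\otimes\gS$, and put
$$\tilde g=1+\tilde\theta,\qquad t'=\lambda(d)\tilde g^{-1}\cdot o\in Y(\gS[1/d]).$$
The completion $\widehat\gS$ of $\gS_{(d)}$ is a $K$-algebra. Since $z$ gives a point of $X_\mu(K)$, there is a cocharacter $\mu_z$ of $G_K$ in the class $\{\mu\}$ whose weight $-1$ subspace is $\Fil_z[1/p]$. The lattices $\tilde g\lambda(d)^{-1}\Lambda_{\widehat\gS}$ and $\mu_z(d)\Lambda_{\widehat\gS}$ coincide, as each is $d^{-1}$ times the preimage of $\Fil_z[1/p]$. So $\lambda(d)\tilde g^{-1}\mu_z(d)\in\GL(\Lambda)(\widehat\gS)$, and $t'\in Y(\widehat\gS)$. Hence $t'$ extends to $D^\times$, and $t'\in Y(\gS)$ by Proposition \ref{purity}.

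The image of $d$ in $\hW(\cO_K)$ is $\Ver(\varepsilon)$ for some $\varepsilon$. Reducing to $W$ shows that $\varepsilon$ is a unit. Thus $\varphi(d)=p\varepsilon$, and
$$\varphi(t')=(\varphi^*\lambda)(\varepsilon)\,\Phi(\tilde g^{-1}g_z)\cdot t(z).$$
It follows that $t(z)\in Y(\hW(\cO_K))$.

By Lemma \ref{pointwise}, we now have $f(t)\in\hW(A)$ for all $f\in\Gamma(Y,\cO_Y)$. So $t$ extends to a map from the local scheme $\Spec\hW(A)$ to $\Spec\Gamma(Y,\cO_Y)$. The closed point maps into the open subscheme $Y$, as one sees by composing with any $z$. Hence the map factors through $Y$.
\end{proof}

The orbit $\cG_k\cdot y\subset M_k$ is a smooth locally closed subvariety. Its completed local ring at $y$ is a quotient $A_0=k\lps x_1,\dots,x_m\rps$ of $A$. Put $A_1=A_0/(x_1,\dots,x_m)^2$.

\begin{lemma}\label{orbit}
The image of $t$ in $Y(\hW(A_1))$ is the constant point $\delta\cdot o\in Y(W)$.
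\end{lemma}

\begin{proof}
Let $S=W\lps x_1,\dots,x_m\rps$ with $\varphi(x_i)=x_i^p$. Map $S$ to $\hW(A_0)$ by $x_i\mapsto[x_i]$. This commutes with $\varphi$, and the composite $S\to A_0$ is reduction modulo $p$. So $S$ is a subring of $\hW(A_0)$, and $S[1/p]\cap\hW(A_0)=S$.

Let $z:A\to A_0$ be the quotient map. Lift $\theta_z$ to $\tilde\theta\in\gn\otimes S$ without constant term, and put $\tilde g=1+\tilde\theta$. Consider
$$t''=\delta\varphi(\tilde g)^{-1}\cdot o=\Phi(\tilde g^{-1}g_z)\cdot t(z).$$
For $f\in\Gamma(Y,\cO_Y)$, the first expression gives $f(t'')\in\varphi(S)[1/p]$, and the second gives $f(t'')\in\hW(A_0)$. Hence $f(t'')\in\varphi(S)=W\lps x_1^p,\dots,x_m^p\rps$, and its image in $\hW(A_1)$ is its constant term $f(\delta\cdot o)$. Finally, by \ref{witt}, $\tilde g$ and $g_z$ have the same image over $\hW(A_1)$. So $t''$ and $t$ have the same image there.
\end{proof}

\begin{para}\label{UA}
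By Lemma \ref{integral}, the solutions of $U\cdot t=o$ in $\GL(\Lambda)$ form a $\cG$-torsor over $\hW(A)$. By Lemma \ref{orbit}, $U_0$ is a solution over $\hW(A_1)$. The torsor is smooth and affine, so we can lift $U_0$ successively over the rings $\hW(A/\gm_A^n)$, $n\geq 2$. We fix a solution
$$U_A\in\GL(\Lambda)(\hW(A))\quad\text{whose image over $\hW(A_1)$ is $U_0$.}$$
By (\ref{bU}) it defines a framed deformation $({\rm id}_A,b_A)$ over $A$. For $z:A\to B$ we write $U_A(z)$ and $b_A(z)$ for the images of $U_A$ and $b_A$.
\end{para}

\subsection{A normal form for framed deformations}

\begin{prop}\label{normalform}
Let $(z,b)$ be a framed deformation over an admissible $B$. There is a unique $h\in\cK(B)$ such that $hb\varphi(h)^{-1}=b_A(hz)$.
\end{prop}

\begin{proof}
Let $U$ be as in (\ref{bU}). For $h\in\cK(B)$ put
$$\Theta(h)=hb\varphi(h)^{-1}b_A(hz)^{-1}=h\,U\,\Phi(g_{hz}^{-1}hg_z)^{-1}\,U_A(hz)^{-1}.$$
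The first expression lies in $G$. The second is integral and is $\equiv1$ modulo $\hW(\gm_B)$. So $\Theta(h)\in\cK(B)$. We will show that $\Theta$ is bijective.

By smoothness, $\cK(B)$ surjects onto $\cK_n=\cK(B/\gm_B^n)$. The second expression shows that $\Theta$ induces maps $\Theta_n:\cK_n\to\cK_n$. We have $\cK_1=1$ and $\cK(B)=\varprojlim\cK_n$, so it suffices to prove that $\Theta_{n+1}$ is bijective if $\Theta_n$ is.

Let $\bar B=B/\gm_B^{n+1}$ and $J=\gm_B^n/\gm_B^{n+1}$. By (\ref{small}), the fibre of $\cK_{n+1}\to\cK_n$ through $h$ consists of the elements
$$(1+\epsilon)h=h+\epsilon,\qquad\epsilon\in{\rm Lie}\,\cG\otimes\hW(J).$$
Let $\bar\epsilon\in{\rm Lie}\,\cG\otimes J$ be the image of $\epsilon$. Put $z_1=hz$ and $z_2=(1+\bar\epsilon)z_1$. We compare the factors of $\Theta_{n+1}(h+\epsilon)$ with those of $\Theta_{n+1}(h)$.

First, we claim that $U_A(z_2)=U_A(z_1)$. Consider the homomorphism
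$$\partial:\bar B\times_{\bar B/J}\bar B\to k\oplus J,\qquad(a_1,a_2)\mapsto(a_1\bmod\gm_B)+(a_2-a_1).$$
On Witt vectors it is given by the same formula. It sends the point $(z_1,z_2)$ of $M$ to $y'=(1+\bar\epsilon)y\in M(k\oplus J)$. Hence
$$U_A(z_2)-U_A(z_1)=U_A(y')-U_0\quad\text{in }\End(\Lambda)\otimes\hW(J).$$
But $y'$ is a point of the orbit of $y$, so it factors through $A_1$. Thus $U_A(y')=U_0$, which proves the claim.

Second, $\theta_{z_2}=\theta_{z_1}+\bar\epsilon_-$, so $g_{z_2}=g_{z_1}+[\bar\epsilon_-]$. By (\ref{small}),
$$g_{z_2}^{-1}(h+\epsilon)g_z=g_{z_1}^{-1}hg_z+\epsilon-[\bar\epsilon_-].$$
Since $\varphi$ kills $\hW(J)$, the value of $\Phi$ changes by $\epsilon^\flat=\Ver^{-1}(\epsilon_--[\bar\epsilon_-])$. Using (\ref{small}) once more, we obtain
$$\Theta_{n+1}(h+\epsilon)=\Theta_{n+1}(h)+\epsilon-U_0\epsilon^\flat U_0^{-1}.$$
The additive operator $\epsilon\mapsto U_0\epsilon^\flat U_0^{-1}$ preserves ${\rm Lie}\,\cG\otimes\hW(J)$, because $\Theta_{n+1}$ takes values in $\cK_{n+1}$. For the grading (\ref{small}) it kills degree $0$ and lowers every other degree by one. So it is locally nilpotent, and $\epsilon\mapsto\epsilon-U_0\epsilon^\flat U_0^{-1}$ is bijective. Thus $\Theta_{n+1}$ maps each fibre over $\cK_n$ bijectively to a fibre, which completes the induction.
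\end{proof}

Let $R$ be the universal deformation ring of $\sG_0$ over $\cO$. The pair $({\rm id}_A,b_A)$ gives a map $R\to A$.

\begin{thm}\label{local}
\begin{enumerate}
\item If $R\to\cO_K$ comes from a framed deformation, it factors through $A$.
\item Two maps $A\to\cO_K$ which agree on $R$ are equal.
\item $A$ is finite over $R$, and is the normalization of the image of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is the existence statement of Proposition \ref{normalform}.

Suppose that $B$ is admissible and that $z,z':A\to B$ agree on $R$. Put $b=b_A(z)$ and $b'=b_A(z')$. The two displays are isomorphic as deformations, so there is $h\in\GL(\Lambda)(\hW(B))$ with
$$h\equiv1\bmod\hW(\gm_B),\qquad h\,\Fil_z=\Fil_{z'},\qquad hb=b'\varphi(h).$$
If $h\in\cK(B)$ and $hz=z'$, then uniqueness in Proposition \ref{normalform} gives $h=1$, and so $z=z'$.

For (2), let $B=\cO_K$. We use an estimate from \cite[\S 3.1]{KP}. For $a\in\hW(\gm_B)$ we have
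$$p^{-n}w_n(a)=\sum\nolimits_{j=0}^np^{-j}a_{n-j}^{p^j}\longrightarrow0\qquad(n\to\infty).$$
Indeed the terms with $j$ large are small uniformly in $n$, and for fixed $j$ we have $a_{n-j}\to0$. Put $b^{(n)}=b\varphi(b)\cdots\varphi^{n-1}(b)$, and define $b'^{(n)}$ likewise. Then
$$h=b'^{(n)}\varphi^n(h)(b^{(n)})^{-1},$$
and the matrices $b'^{(n)}$ and $p^n(b^{(n)})^{-1}$ are integral. Applying the estimate to the entries of $h-1$ gives
$$w_m(h)=\lim_{n\to\infty}w_m\big(b'^{(n)}(b^{(n)})^{-1}\big)\in G(K)$$
for all $m$. The $w_m$ are jointly injective, so $h\in\cK(B)$. Also $hz=z'$, since the generic fibre of $M$ embeds in $\Gr(V)$. This proves (2).

For (3), suppose $A/\gm_RA$ has positive dimension. Normalizing a one-dimensional quotient domain gives a nonconstant $z:A\to B=k\lps\varpi\rps$ which agrees on $R$ with the constant point $z'=y$. Here $b'=b_0$. With $s$ as in \ref{Y}, we get $b_0\varphi(hs)=hbs=hs$. By the Dieudonn\'e--Manin theorem, the Frobenius invariants of an isocrystal over $k$ do not change when $k$ is extended to an algebraically closed field containing $B$. So $hs$ lies in $V^\otimes_{K_0}$, and hence equals its reduction $s$. Thus $h\in\cK(B)$. The point $hz$ is constant in $\Gr(\Lambda)$, and $M\to\Gr(\Lambda)$ is finite, so $hz=y$. Hence $z=y$, a contradiction.

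So $A/\gm_RA$ is artinian, and $A$ is finite over the image $R'$ of $R$. The extension of domains $R'\subset A$ is generically \'etale, since they have characteristic $0$. The $\cO_K$-points of $R'$ are dense, so by (2) the generic degree is $1$. As $A$ is normal, (3) follows.
\end{proof}

\subsection{Frames from \'etale tensors}

\begin{para}\label{BK}
We recall the following from \cite[1.2.1, 1.4.2]{Ki1} and \cite[\S 1.1]{Ki2}. There is a tensor functor $\mathfrak M$ from lattices in crystalline representations of $\Gal(\bar K/K)$ to finite free $\gS$-modules with Frobenius. Over a certain discrete valuation ring $\cO_{\widehat{\mathcal E}^\ur}$ dominating $\gS_{(p)}$, it is isomorphic, as a tensor functor, to extension of scalars from $\Z_p$. If $\sG$ is a $p$-divisible group over $\cO_K$, there is a Frobenius equivariant isomorphism
$$\DD(\sG)(\hW(\cO_K))\cong\varphi^*\mathfrak M(T_p\sG^\vee)\otimes_\gS\hW(\cO_K).$$
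(It is stated there over Breuil's divided power ring, which maps to $\hW(\cO_K)$ by $u\mapsto[\pi]$.) Its base changes to $K_0$ and $K$ give the crystalline and de Rham comparison isomorphisms.
\end{para}

\begin{prop}\label{etale}
Suppose that $T_p\sG^\vee=\Lambda$ and that $s$ is Galois invariant. Let $s_\cris$ and $s_\dR$ correspond to $s$ under the comparison isomorphisms. There is an isomorphism $\Lambda\otimes\hW(\cO_K)\cong\DD(\sG)(\hW(\cO_K))$ under which $s$ is Frobenius invariant and specializes to $s_\cris$ and $s_\dR$.
\end{prop}

\begin{proof}
Let $\mathfrak M=\mathfrak M(\Lambda)$, and let $\tilde s\in\mathfrak M^\otimes[1/p]$ be the Frobenius invariant tensor obtained from $s$. Choose an isomorphism $\mathfrak M\cong\Lambda_\gS$. Then $\tilde s\in\GL(\Lambda)(\cO_{\widehat{\mathcal E}^\ur})\cdot s$. Since $Y_{\Q_p}$ is closed in $V^\otimes$, the tensor $\tilde s$ is a point of $Y(\gS[1/p])$, and this point extends over the prime $(p)$. By Proposition \ref{purity} we can change the isomorphism so that $\tilde s=s$. Now apply $\varphi^*(-)\otimes_\gS\hW(\cO_K)$.
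\end{proof}

\section{Shimura varieties and local models}

We fix an isomorphism $\C\cong\bar\Q_p$ inducing the given prime of the reflex field. All Shimura varieties are regarded as schemes over a finite extension $E\subset\bar\Q_p$ of $\Q_p$ which contains their reflex fields.

\subsection{Shimura varieties of Hodge type}

\begin{para}\label{hodgesetup}
Let $(G,X)\subset({\rm GSp}(V^\vee),S^\pm)$ be a Hodge embedding, with $G_{\Q_p}$ as in \ref{setup}. For $h\in X$, the cocharacter $\mu=\mu_h$ has weights $-1,0$ on $V$. Let $\Lambda\subset V_{\Q_p}$ be a lattice such that $\cG\to\GL(\Lambda)$ is a closed immersion. Let $\MM$ be the normalization of the closure of $X_\mu$ in $\Gr(\Lambda)_{\cO_E}$.

Put $\eK_p=\cG(\Z_p)$ and $\eK=\eK_p\eK^p$. We always take $\eK^p$ inside a principal congruence subgroup of level $\geq3$, for some lattice in $V\otimes\Af^p$. Then $\Sh_\eK=\Sh_\eK(G,X)$ carries an abelian scheme $\cA$, up to prime-to-$p$ isogeny. Its fibre at $[h,g]$ has $H^1(-,\Q)=V$ with Hodge structure $h$, has $H^1(-,\Z_p)=g_p\Lambda$, and has the level structure $g^p:V\otimes\Af^p\to H^1(-,\Af^p)$ modulo $\eK^p$.

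By \cite[2.1.2]{Ki1}, $\Sh_\eK$ is a closed subscheme of the generic fibre of a moduli scheme over $\cO_E$ of polarized abelian schemes with prime-to-$p$ level structure. Let $\sS_\eK$ be the normalization of its closure. Over a normal base, homomorphisms of abelian schemes extend from a dense open subscheme \cite[I.2.7]{FC}. So polarizations and level structures extend, and we have:
\begin{itemize}
\item[$(*)$] If $T$ is a normal noetherian flat $\cO_E$-scheme, a map $T[1/p]\to\Sh_\eK$ extends to $T\to\sS_\eK$ if and only if the pullback of $\cA$ extends to an abelian scheme over $T$.
\end{itemize}
The transition maps between the $\sS_\eK$ are finite \'etale. Indeed, on generic fibres they are unions of components of pullbacks of finite \'etale covers of the moduli scheme.

The rational tensor $s$ of \ref{Y} is an absolute Hodge cycle on $\cA$. It has an \'etale realization and a horizontal de Rham realization $s_\dR$, both defined over $E$ \cite[\S 2.2]{Ki1}. At each point of $\sS_\eK(\cO_K)$ they correspond under the $p$-adic comparison isomorphism, by the theorem of Blasius and Wintenberger \cite{Bl}. Let $\mathcal V=H^1_\dR(\cA/\sS_\eK)$. Let $P\to\Sh_\eK$ be the $G$-torsor of isomorphisms $V\otimes\cO_{\Sh_\eK}\to\mathcal V$ taking $s$ to $s_\dR$. The Hodge filtration gives a $G$-equivariant map $P\to X_\mu$. Let $\cP$ be the closure of $P$ in $\underline{\rm Isom}(\Lambda\otimes\cO_{\sS_\eK},\mathcal V)$.
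\end{para}

\begin{thm}\label{hodge}
The scheme $\cP$ is a $\cG$-torsor over $\sS_\eK$. The map $P\to X_\mu$ extends to a $\cG$-equivariant morphism $q:\cP\to\MM$, which is smooth of relative dimension $\dim G$.
\end{thm}

\begin{proof}
Let $\bar x\in\sS_\eK(k)$, and let $B$ be the completed local ring of $\sS_\eK\otimes\cO$ at $\bar x$. Let $\sG_0=\cA_{\bar x}[p^\infty]$, with deformation ring $R$. By the Serre--Tate theorem and excellence, $B$ is the normalization of $R/\mathfrak p$, where $\mathfrak p=\ker(R\to B)$.

Each $\xi:B\to\cO_K$ gives a tensor $s_{\cris,\xi}\in\DD(\sG_0)(W)^\otimes[1/p]$. As in \cite[2.3.5]{Ki1}, this does not depend on $\xi$. Indeed, the rigid generic fibre of ${\rm Spf}\,B$ is connected \cite[7.3.5]{dJ}. Over it, $\mathcal V$ with its connection is the constant bundle on $\DD(\sG_0)(W)[1/p]$, compatibly with the comparison of crystalline and de Rham cohomology at every point \cite[\S 2]{BO}. The horizontal section $s_\dR$ is therefore constant, and its value at $\xi$ is $s_{\cris,\xi}$.

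Apply Proposition \ref{etale} at one point $\xi$. We get an identification $\DD(\sG_0)(W)=\Lambda_W$ with $s_\cris=s$, so $b_0\in G(K_0)$. At any other $\xi$, we can adjust the isomorphism of Proposition \ref{etale} by an element of $\cG(W)$ so that it lifts this identification. It takes $s$ to $s_\dR$, so the Hodge filtration is a point of $X_\mu(K)=\MM(\cO_K)$. This point specializes to one of the finitely many points $y_i\in\MM(k)$ above the Hodge filtration of $\sG_0$. We have thus obtained a framed deformation at $y_i$.

Let $R\to A^{(i)}$ be the map of Theorem \ref{local} for $y_i$, with kernel $\mathfrak p_i$. By part (1) of that theorem, every $\xi$ kills some $\mathfrak p_i$. Hence $\bigcap\mathfrak p_i\subset\mathfrak p$, and $\mathfrak p_i\subset\mathfrak p$ for some $i$. Both $R/\mathfrak p_i$ and $R/\mathfrak p$ have dimension $\dim X_\mu+1$, so $\mathfrak p_i=\mathfrak p$. By part (3), $B$ is isomorphic to $A=A^{(i)}$ as an $R$-algebra.

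The display $({\rm id}_A,b_A)$ now gives a trivialization $\tau:\Lambda_B\to\mathcal V_B$, under which the Hodge filtration is the tautological point $\Spec A\to\MM$. By Proposition \ref{normalform} and Theorem \ref{local}(2), the frame constructed above at a point $\xi$ differs from $\xi^*\tau$ by an element of $\cG(\cO_K)$. Here we use that isomorphisms between deformations of $\sG_0$ are unique. So $\tau(s)=s_\dR$ at all $\xi$, and hence over $B[1/p]$.

Closure commutes with flat base change, so $\cP_B=\tau\cdot\cG_B$. Thus $\cP$ is a $\cG$-torsor. In particular it is normal, so its map to $\Gr(\Lambda)$ lifts to $q:\cP\to\MM$. On $\cP_B\cong\cG\times\Spec A$ this map is $(g,z)\mapsto g^{-1}z$. Hence $q$ is smooth of relative dimension $\dim G$ at all $k$-points. On the generic fibre it is smooth because it is an equivariant map from a smooth variety to a homogeneous space.
\end{proof}

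\subsection{A cover of Hodge type}

\begin{para}\label{deligne}
From now on the datum of Theorem \ref{thmA} is denoted by $(G_2,X_2)$, and $E$ is its local reflex field. Put $H=G_2^\ad$, and let $\tilde H$ be its simply connected cover. Fix a component $X^+$ of $X_2$. Let $\mu_H$ be the cocharacter of $H$ attached to a point $h_H\in X^+$.

By Deligne's classification \cite[2.3.7--2.3.10]{De}, $H$ is classical, and there is a central isogeny $H^\sharp\to G_2^\der$ with the following properties.
\begin{itemize}
\item The kernel of $\tilde H\to H^\sharp$ is a product of groups $\Res_{F_i/\Q}\,\mu_2$, one for each factor of type $D^{\mathbb H}$.
\item $H^\sharp$ has a faithful representation $V_0$ over $\Q$, such that on each irreducible constituent of $V_{0,\bar\Q}$ the weights of the fractional lift of $\mu_H$ lie in a set $\{a,a+1\}$.
\end{itemize}
The weights on a constituent sum to zero, so we may take $-1<a\le0$.
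\end{para}

\begin{prop}\label{cover}
There are reductive $\Q$-groups $G\subset G'$ with derived group $H^\sharp$, split over a tame extension of $\Q_p$, a Shimura datum $(G,X)$ with $X^+\subset X$, and a faithful representation $V$ of $G'$, such that:
\begin{enumerate}
\item The reflex field of $(G,X)$ lies in $E$, and $V^\vee$ gives a Hodge embedding of $(G,X)$.
\item The centre $Z'$ of $G'$ is an induced torus over $\Q$.
\item The centre $Z$ of $G$ is a torus, $Z_{\Q_p}$ is induced, and the quotient of $Z$ by the weight $\Gm$ is compact over $\R$.
\item If there is no factor of type $D^{\mathbb H}$, then $\pi_1(G')_{I_p}$ is torsion free.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be the centre of $H^\sharp$. Let $\mathsf L_1$ be an imaginary quadratic field in which $p$ splits. Let $\mathsf L$ be its composite with the splitting field of the Dynkin diagram of $H$. Then $\mathsf L$ is tamely ramified at $p$. Since $H_\R$ is an inner form of a compact group, complex conjugation $c$ acts on the diagram by the opposition involution, and on $X^*(C)$ by $-1$. So $\Gal(\mathsf L/\Q)=\Pi\times\langle c\rangle$, where $\Pi=\Gal(\mathsf L/\mathsf L_1)$ contains the decomposition groups at $p$. Let $\Pi_\mu\subset\Pi$ be the stabilizer of the class of $\mu_H$. Consider the finite $\Pi$-set
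$$\Sigma=X^*(C)\sqcup\Pi/\Pi_\mu.$$

Let $Z'$ be the induced torus whose character group has basis $e_\sigma,ce_\sigma$ for $\sigma\in\Sigma$. The \emph{degree} of a character is the sum of its coefficients. Let $Z\subset Z'$ be the subtorus on which all the characters $e_\sigma+ce_\sigma$ agree. Their common restriction $\omega$ and the $e_\sigma$ form a basis of $X^*(Z)$ permuted by $\Pi$. Moreover $c$ acts by $-1$ on the characters of $Z$ of degree $0$.

Embed $C$ in $Z$ by sending $e_\chi$ to $\chi$ for $\chi\in X^*(C)$, and the other basis elements to $0$. Put $G=H^\sharp\times^CZ$ and $G'=H^\sharp\times^CZ'$. Define $\nu\in X_*(Z)_\Q$ as follows.
\begin{itemize}
\item $\langle\omega,\nu\rangle=1$.
\item For $\chi\in X^*(C)$, $\langle e_\chi,\nu\rangle\in[0,1)$ represents $-\langle\chi,\mu_H\rangle\in\Q/\Z$.
\item For $\sigma\in\Pi/\Pi_\mu$, $\langle e_\sigma,\nu\rangle$ is $1$ on the trivial coset and $0$ on the others.
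\end{itemize}
Then $\mu=\mu_H+\nu$ is an integral cocharacter of $G$. Its class is fixed by $\Pi_\mu$, so it is defined over $E$. It determines a lift $h:\mathbb S\to G_\R$ of $h_H$, and hence a Shimura datum $(G,X)$. The cocharacter $\mu+c\mu$ is the central cocharacter given by the degree. This gives (2) and (3).

Call an irreducible representation of $G'_{\bar\Q}$ \emph{suitable} if its central character has degree $1$, and the weights of $\mu$ on all its $\Pi$-conjugates lie in $\{0,1\}$. The same then holds for all its Galois conjugates. A constituent of $V_{0,\bar\Q}$ with central character $\chi$ extends to a suitable representation on which $Z'$ acts by $e_\chi$, because $\langle e_\chi,\nu\rangle=-a$.

We claim that suitable characters generate $X^*(G')$. For $\psi\in X^*(G')$, consider the integer valued function $f_\psi(\gamma)=\langle\gamma^{-1}\psi,\nu\rangle$ on $\Pi/\Pi_\mu$. The characters $e_\sigma$, for $\sigma\in\Pi/\Pi_\mu$, are suitable and give the delta functions. The character $e_0$, for $0\in X^*(C)$, is suitable and gives the zero function. Subtracting a combination of these from $\psi$, we reach a character of degree $1$ with $f_\psi=0$, which is suitable. This proves the claim.

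Hence some finite sum of suitable representations is faithful. Restricting scalars to $\Q$ gives a faithful representation $V^\vee$ of $G'$ of Hodge type $\{(-1,0),(0,-1)\}$. By (3), ${\rm int}\,h(i)$ is a Cartan involution of $G_\R$ modulo the weight. So $V^\vee$ has an alternating form which makes it a Hodge embedding of $(G,X)$, by \cite[2.3.2]{De}. This proves (1).

Finally, $X^*(G')$ is the kernel of $X^*(Z')\to X^*(C)$. This map is surjective on $I_p$-invariants, since $\chi\mapsto e_\chi$ is equivariant. Also $H^1(I_p,X^*(Z'))=0$. So $H^1(I_p,X^*(G'))=0$, which means that $X_*(G'^{\rm ab})_{I_p}$ is torsion free. If $H^\sharp=\tilde H$ this group is $\pi_1(G')_{I_p}$, and (4) follows.
\end{proof}

\begin{para}\label{choices}
Let $\cG$, $\cG'$ and $\cH$ be the models of $G$, $G'$ and $H$ attached to $x$ in \ref{setup}. Apply \ref{lattice} to $G'$, replacing $V$ by a power. Then $\cG\subset\cG'\subset\GL(\Lambda)$ are closed immersions, so Theorem \ref{hodge} applies to $(G,X)$. By Proposition \ref{locmod}, the scheme $\MM$ which appears there is
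$$\MM_{G'}=\MM_H=\MM_G=\MM_{G_2}.$$
It also equals $\Mloc_G$, since $\pi_1(H^\sharp)$ is a $2$-group. Put $\eK'_p=\cG'(\Z_p)$, so that $\eK_p=\eK_p'\cap G(\Q_p)$. Put $\cP'=\cP\times^{\cG}\cG'$.
\end{para}

\begin{lemma}\label{lift}
Let $\bar\gamma\in H(\Q)$ and $a,a_1\in G(\Q_p)$, and suppose the image of $a^{-1}\bar\gamma a_1$ lies in $\cH^\circ(\Z_p)$. Then $\bar\gamma$ lifts to $\gamma\in G'(\Q)$ with $a^{-1}\gamma a_1\in\eK_p'$.
\end{lemma}

\begin{proof}
A lift $\gamma$ exists by Hilbert's Theorem 90. The group $X_*(Z')_{I_p}$ is torsion free, so it is the kernel of $\pi_1(G')_{I_p}\to\pi_1(H)_{I_p}$. The Kottwitz invariant of $a^{-1}\gamma a_1$ is a Frobenius invariant element of this kernel. As $Z'$ is induced, it is the invariant of an element of $Z'(\Q)$. So we may assume it is zero, and then (\ref{kott}) applies.
\end{proof}

\begin{lemma}\label{isogeny}
Let $\gamma\in G'(\Q)$ preserve $X^+$, and let $\beta\in\eK_p'G'(\Af^p)$ satisfy $\gamma\beta\in G(\Af)$. The map $[h,g]\mapsto[\gamma h,\gamma g\beta]$ extends to an isomorphism $r:\sS_\eK\to\sS_{\beta^{-1}\eK\beta}$. The action of $\gamma$ on $V$ induces a prime-to-$p$ quasi-isogeny between $\cA$ and $r^*\cA$, and this identifies $\cP'$ with $r^*\cP'$.
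\end{lemma}

\begin{proof}
The map is conjugation by $\gamma$ followed by translation by $\gamma\beta$, so it is defined over $E$. Since $\beta_p\Lambda=\Lambda$, the element $\gamma$ identifies the two variations of Hodge structure together with their $p$-adic lattices. This gives the quasi-isogeny over $\C$. In the limit over $\eK^p$, its effect on the tautological level structures is the constant $(\beta^p)^{-1}$. So it equals its Galois conjugates, and is defined over $E$.

By $(*)$, the map $r$ and its inverse extend to the integral models, and so does the quasi-isogeny. The torsors $\cP'$ and $r^*\cP'$ are flat closed subschemes of the frame bundles. They correspond over $\C$ because $\gamma\in G'$, so they correspond over $\cO_E$.
\end{proof}

\subsection{Shimura varieties of abelian type}

\begin{para}\label{charts}
Let $\eK_2=\eK_{2,p}^\circ\eK_2^p$, where $\eK_{2,p}^\circ$ is the parahoric subgroup of $x$. We assume that for some prime $\ell\ne p$ the image of $\eK_2^p$ in $H(\Q_\ell)$ is torsion free. Put $S_2=\Sh_{\eK_2}(G_2,X_2)$. A subscript $+$ denotes the stabilizer of $X^+$.

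For $a\in G(\Af)$, the points $[h,a]$ with $h\in X^+$ form a component of $\Sh_{\eK,\C}$,
$$S^a=\Gamma\backslash X^+,\qquad\Gamma=G(\Q)_+\cap a\eK a^{-1}.$$
Let $a_2\in G_2(\Af)$ have the same image as $a$ in $H(\Q_p)$. If the formula
$$S^a\to S_{2,\C},\qquad[h,a]\mapsto[h,a_2]$$
is well defined, we call this map a \emph{chart}. The proof of the next lemma adapts arguments from \cite[\S 4.3]{KP} and \cite[2.5.6]{De}.
\end{para}

\begin{lemma}\label{chartlemma}
\begin{enumerate}
\item For every $a_2$ there is an $a$ as above. Any such pair gives a chart once $\eK^p$ is small enough.
\item Charts are defined over $E^\ur$, and $\Gal(E^\ur/E)$ permutes them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $G(\Q_p)\to H(\Q_p)$ is onto because $Z_{\Q_p}$ is induced. So $a$ exists.

By Proposition \ref{cover}(3), arithmetic subgroups of $G^{\rm ab}(\Q)$ are finite. So $\Gamma\subset H^\sharp(\Q)$ for small $\eK^p$. The finitely generated group $\Gamma$ has finite image in
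$$H^1(\Q,\ker(\tilde H\to H^\sharp))=\prod F_i^\times/F_i^{\times2}.$$
A non-square in $F_i$ remains a non-square at some finite place prime to $p$, and the image of $\tilde H(\Q_l)$ in $H^\sharp(\Q_l)$ is open for every $l$. After shrinking $\eK^p$, the group $\Gamma$ therefore lies in the image of $\tilde H(\Q)$. Its image in $G_2(\Q_p)$ then has trivial Kottwitz invariant and fixes $a_px$, so it lies in $a_{2,p}\eK^\circ_{2,p}a_{2,p}^{-1}$ by (\ref{kott}). Shrinking $\eK^p$ again, $\Gamma$ maps into $a_2\eK_2a_2^{-1}$, as required.

(2) The group $G_3=G\times_HG_2$ is connected and reductive. It has a Shimura datum $X_3\supset X^+$ with reflex field in $E$. Let $S_3$ be its Shimura variety, with the parahoric $\eK_{3,p}^\circ$ of $x$ at $p$ and small level away from $p$. The two projections, followed by translation by $a^p$ and $a_2^p$, give an $E$-morphism
\begin{equation}\label{S3}
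S_3\to\Sh_\eK\times S_2.
\end{equation}
The graph of the chart is the image of the component through $(a_p,a_{2,p})$. Any Galois conjugate of this graph is the image of another component, so it is again the graph of a chart. It remains to see that inertia fixes the geometric components of $S_3$.

By \cite[2.6.3]{De}, inertia acts on them through the image of $\cO_E^\times$ under the reflex norm $E^\times\to G_3(\Q_p)/{\rm im}\,\tilde H(\Q_p)$. The group $\tilde H(\Q_p)$ is transitive on the chambers of the building. So by \cite{HR}, the kernel of $\kappa_{G_3}$ on $G_3(\Q_p)$ is ${\rm im}\,\tilde H(\Q_p)\cdot\eK_{3,p}^\circ$. This group acts trivially on components. It is thus enough to show that $\kappa_{G_3}$ kills the reflex norms of units.

This assertion is functorial in the pair consisting of a $\Q_p$-group and a class of cocharacters defined over $E$. The class lifts to a $z$-extension without changing its field of definition, since $H^1$ of a permutation module vanishes. So we may assume that the derived group is simply connected, and then pass to the abelianization. We are reduced to the universal case of the torus $\Res_{E/\Q_p}\Gm$. There the reflex norm is the identity and the Kottwitz map is the valuation.
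\end{proof}

Let $\cO^\ur$ be the ring of integers of $E^\ur$. The source $S^a$ of a chart is the generic fibre of a component $\sS^a$ of $\sS_\eK\otimes\cO^\ur$. We will use the following consequence of descent. A map between the generic fibres of two flat separated schemes extends to the schemes themselves, provided it extends after a finite \'etale cover of the source.

\begin{prop}\label{glue}
There is a unique flat quasi-projective model of $S_2\otimes E^\ur$ over $\cO^\ur$ to which every chart extends as a finite \'etale morphism on $\sS^a$.
\end{prop}

\begin{proof}
Uniqueness follows from the remark just made. For existence we treat one component of $S_2$ at a time. Suppose it passes through $a_2$. Then it is $\bar\Gamma_2\backslash X^+$, where $\bar\Gamma_2$ is the image of $G_2(\Q)_+\cap a_2\eK_2a_2^{-1}$ in $H(\Q)$.

\emph{Step 1. A finite group action.} Let $\bar\eK$ be the image of $a_2^p\eK_2^p(a_2^p)^{-1}$ in $H(\Af^p)$. Its projection $\bar\eK_\ell\subset H(\Q_\ell)$ is open and torsion free. Choose a chart for $a_2$ with $a^p=1$. Since $\bar\eK$ is compact, we may shrink $\eK^p$ so that $\bar\eK$ normalizes it, and so that its image in $H(\Q_\ell)$ lies in $\bar\eK_\ell$.

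Let $\Gamma'$ be the group of $\gamma\in G'(\Q)\cap a_p\eK_p'a_p^{-1}$ whose image lies in $\bar\Gamma_2$. By Lemma \ref{lift} it surjects onto $\bar\Gamma_2$. By Lemma \ref{isogeny}, with $\beta=a^{-1}\gamma^{-1}a$, the diagonal action of $\Gamma'$ on $X^+\times V$ induces an action on the pair $(\sS^a,\cA)$. The subgroup $\Gamma$ acts trivially on this pair. On $\sS^a$ the action factors through the finite group $\Delta=\bar\Gamma_2/{\rm im}\,\Gamma$, and $S^a/\Delta$ is the given component.

\emph{Step 2. The action is free.} On the generic fibre this holds because $\bar\Gamma_2$ is torsion free. Suppose $\gamma\in\Gamma'$ fixes $\bar x\in\sS^a(k)$. It induces a quasi-isogeny $\alpha$ of $\cA_{\bar x}$. Use a representative of the level structure to identify $H^1(\cA_{\bar x},\Af^p)$ with $V\otimes\Af^p$. Then $\alpha$ acts by an element $g\in\eK^p\gamma$.

Let $\mathsf Z\subset\End(V)$ be the $\Q$-algebra generated by $Z'(\Q)$. It commutes with $G$, so it acts on $\cA$ up to isogeny, compatibly with level structures. For $n=|\Delta|$ we have $\gamma^n\in z_0\Gamma$ with $z_0\in Z'(\Q)\cap\eK_p'$. Hence $\alpha^n=z_0$. So the image of $g_\ell$ in $H(\Q_\ell)$ is a torsion element of $\bar\eK_\ell$, and is trivial. Thus $g_\ell\in Z'(\Q_\ell)\subset\mathsf Z\otimes\Q_\ell$.

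The algebra $\End(\cA_{\bar x})\otimes\Q_\ell$ acts faithfully on $V_{\Q_\ell}$, and $\mathsf Z$ is a $\Q$-subspace of $\End(\cA_{\bar x})_\Q$. So $\alpha$ lies in $\mathsf Z$, and hence is an element $z\in Z'(\Q)$. Therefore $g=z$, that is, $z^{-1}\gamma\in\eK^p$. In particular $z^{-1}\gamma\in G(\Q)_+$. The central element $z$ satisfies $z^n=z_0$, so it is bounded at $p$ and lies in $\eK_p'$. Hence $z^{-1}\gamma\in\Gamma$, and $\gamma$ is trivial in $\Delta$.

We take $\sS^a/\Delta$ as the model of this component. It is quasi-projective, and $\sS^a\to\sS^a/\Delta$ is finite \'etale.

\emph{Step 3. The other charts.} Let $[h,a']\mapsto[h,a_2']$ be another chart with the same image. Choose $\gamma_2\in G_2(\Q)_+$ with $\gamma_2a_2'\in a_2\eK_2$. By Lemma \ref{lift}, the image of $\gamma_2$ in $H(\Q)$ lifts to $\gamma\in G'(\Q)$ with $a_p^{-1}\gamma a_p'\in\eK_p'$. After shrinking its level, the second chart is the composite of $[h,a']\mapsto[\gamma h,a]$ and the first chart. By Lemma \ref{isogeny}, with $\beta=a'^{-1}\gamma^{-1}a$, the former map extends to an isomorphism followed by a transition map. So the second chart extends to a finite \'etale morphism at the smaller level. By descent the same is true at the original level.
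\end{proof}

\begin{para}\label{slice}
We need one standard fact. Suppose $\pi:T\to S$ and $q:T\to M$ are smooth of the same relative dimension $n$, and $\tilde z$ is a rational point of the special fibre of $T$. Then the henselizations of $S$ at $\pi(\tilde z)$ and of $M$ at $q(\tilde z)$ are isomorphic. Indeed, the subspaces $\ker d\pi$ and $\ker dq$ of the tangent space at $\tilde z$ have a common complement. Choose $n$ functions vanishing at $\tilde z$ whose differentials cut out this complement. Their zero locus is \'etale over both $S$ and $M$ at $\tilde z$.
\end{para}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{chartlemma}(2) and uniqueness, the action of $\Gal(E^\ur/E)$ extends to the model of Proposition \ref{glue}. The model is quasi-projective, so it descends to a model $\sS_2$ of $S_2$ over $\cO_E$. The composite of a chart with a transition map, or with translation by an element of $G_2(\Af^p)$, is a chart. So these maps extend to finite \'etale maps of the models. Normality and (2) follow from Theorem \ref{hodge}, \ref{choices} and \ref{slice}, since the charts form an \'etale cover.

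For (1), take an $R[1/p]$-point of the limit. We must extend its image $\xi\in S_2(R[1/p])$ to $\sS_2(R)$. The extension is then unique by separatedness. It suffices to extend $\xi$ over some discrete valuation ring dominating $R$. So we may assume that $R$ is strictly henselian, and that $\xi$ lifts to the component of $S_3$ which parametrizes the graph of a chart in (\ref{S3}).

We obtain a point of $S^a$, and hence an abelian variety over $R[1/p]$. Its $\ell$-adic Galois representation takes values in $G(\Q_\ell)$. By (\ref{S3}), the projection to $H(\Q_\ell)$ is conjugate to the one defined by $\xi$ and the tower over $S_2$. The latter is trivial, since $\xi$ lifts to the tower. So the representation takes values in the torus $Z$. By Grothendieck's monodromy theorem an open subgroup of inertia acts unipotently, and hence trivially. The abelian variety therefore has potentially good reduction \cite[Exp.~IX]{SGA}. By $(*)$, after a finite extension the point extends to $\sS^a$. Its image in $\sS_2$ extends $\xi$.
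\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We first check that $\cG'\to\cH$ factors through $\cH^\circ$. In case (a), $\cG'$ is connected by Proposition \ref{cover}(4). In cases (b) and (c), the closure of $\mathbf f$ contains a point whose stabilizer group scheme in $H$ is connected, namely the given point or the hyperspecial vertex. The group $\cH(W)$ fixes this point, so it lies in $\ker\kappa_H$, and $\cH=\cH^\circ$.

We can therefore form the $\cH^\circ$-torsor $\cP^\ad=\cP\times^{\cG}\cH^\circ=\cP'\times^{\cG'}\cH^\circ$ over $\sS_\eK$. The map $q$ of Theorem \ref{hodge} induces an $\cH^\circ$-equivariant map $\cP^\ad\to\MM$. This map is smooth, because its composite with the smooth surjection $\cP\times\cH^\circ\to\cP^\ad$ is smooth. Its relative dimension is $\dim H$.

A Shimura variety with adjoint group $H$ carries a standard $H$-torsor with an equivariant map to $X_\mu$. For $S_2$ it is
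$$P_2=G_2(\Q)\backslash X_2\times H(\C)\times G_2(\Af)/\eK_2.$$
By \cite[III, \S 4]{Mi}, these torsors and maps have canonical models over the reflex field, compatible with Hecke operators and with morphisms of Shimura data. For $\Sh_\eK$ the canonical model is $P\times^GH$. By (\ref{S3}), each chart therefore lifts to a map of torsors $[h,g,a]\mapsto[h,g,a_2]$. These lifts are defined over $E^\ur$, are permuted by Galois, and commute with the maps to $X_\mu$.

By Lemma \ref{isogeny}, the isomorphisms used in Steps 1 and 3 of Proposition \ref{glue} lift to $\cP^\ad$, and on complex points the lifts multiply the $H(\C)$-coordinate by $\gamma$. So $\cP^\ad|_{\sS^a}$ descends to an $\cH^\circ$-torsor on $\sS^a/\Delta$ which extends $P_2$, and whose pullback along every chart is $\cP^\ad$. This property determines the extension uniquely. Hence it descends to $\sS_2$, and is compatible with transition maps and with $G_2(\Af^p)$.

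The map $P_2\to X_\mu$ extends to a smooth equivariant map from this torsor to $\MM$, since it does so on each chart. Finally, $\cH^\circ$ has connected fibres, so by Lang's theorem every point of $\sS_2(\kappa)$ lifts to a $\kappa$-point of the torsor. The last assertion now follows from \ref{slice}.
\end{proof}

\end{document}
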